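\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[Restriction to the moment curve]{Best constants and extremizers for
Fourier restriction to the moment curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Drury's $L^p\to L^q$ extension inequality for the moment curve
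in $\R^d$. A multi-linear estimate in terms of logarithmic capacity shows
that, for every $1<p<\infty$, the best constant tends to $4^{1-1/p}$ as
$d\to\infty$, and that the extremizers approach modulated characteristic
functions of intervals. For $p=2$ and every $d\ge2$, the extremizers are
analytic, have no zeros, and decay exponentially of order exactly $d$. In
particular, they are not Gaussians if $d\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

The moment curve $\gamma(t)=(t,t^2,\dots,t^d)$, $d\ge2$, is the model for
curves in $\R^d$ with non-vanishing torsion. Its Fourier extension operator
\begin{equation}\label{eq:E}
 Ef(x)=E_df(x)=\int_\R e^{2\pi i x\cdot\gamma(t)}f(t)\,dt,\qquad x\in\R^d,
\end{equation}
describes the joint evolution under the Schr\"odinger flow, the Airy flow,
and their higher order analogues. It is also the continuous version of a
Weyl sum. The moments of $E\chi_{[0,1]}$ are the singular integrals in
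Tarry's problem and in Vinogradov's mean value theorem, see \cite{ACK}.

Throughout the paper
\[
 N=\frac{d(d+1)}2,\qquad p'=\frac p{p-1},\qquad q=Np' .
\]
After work of Zygmund \cite{Zygmund} in the plane, and of Prestini
\cite{Prestini} and Christ \cite{Christ} in higher dimensions, Drury
\cite{Drury} proved that
\begin{equation}\label{eq:Drury}
 \|Ef\|_{L^q(\R^d)}\le \bC_{d,p}\|f\|_{L^p(\R)}
 \qquad\text{for } 1\le p<N+1 .
\end{equation}
The value of $q$ is forced by scaling, and the range of $p$ is optimal
\cite{ACK}. We write $\bC_{d,p}$ for the best constant and call $f\neq0$ an
extremizer if it gives equality. The quotient $\|Ef\|_q/\|f\|_p$ does not
change under affine substitutions in $t$, nor under multiplication of $f$
by $e^{iP}$ with $P$ a real polynomial of degree at most $d$. In spite of
these non-compact symmetries, extremizers exist for all $1<p<N+1$. This is
due to Kunze \cite{Kunze} for $d=p=2$, to Stovall \cite{Stovall} for $d=2$,
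and to Biswas and Stovall \cite{BS} in general.

Much less is known about the size of $\bC_{d,p}$ and the shape of the
extremizers. For $d=p=2$, where \eqref{eq:Drury} is the one-dimensional
Strichartz inequality, Foschi \cite{Foschi} and Hundertmark and Zharnitsky
\cite{HZ} found the best constant and showed that the extremizers are
Gaussians. Christ and Quilodr\'an \cite{CQ} proved that Gaussians are not
extremal on the parabola for the other exponents $1<p<4$. Further negative
results on Gaussians, all for hypersurfaces, are in \cite{COS,GNO}. For
$d\ge3$ we are not aware of any result on the value of the best constant,
or on the form, the regularity, or the decay of the extremizers. The
methods of \cite{Foschi,HZ} rest on the fact that the threefold convolution
of the measure on the parabola is constant on its support, and no
substitute for this is available.

Our main result answers both questions asymptotically in the dimension, for
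every exponent.

\begin{thm}\label{thm:main}
Let $1<p<\infty$. There are $C,\kappa>0$, depending only on $p$, such that
the following holds for all $d\ge2$ with $N+1>p$.

{\rm(i)} The best constant in \eqref{eq:Drury} obeys
\[
 \big|\bC_{d,p}-4^{1/p'}\big|\le C\,\frac{\log d}{d}.
\]

{\rm(ii)} If $\|f\|_p=1$ and $\|Ef\|_q\ge(1-\delta)\bC_{d,p}$, then there
are an interval $I$ and a real polynomial $P$ of degree at most $d$ with
\[
 \big\|f-|I|^{-1/p}e^{iP}\chi_I\big\|_p
 \le C\Big(\delta+\frac{\log d}{d}\Big)^{\kappa}.
\]
Conversely, every $f=|I|^{-1/p}e^{iP}\chi_I$ satisfies
$\|Ef\|_q\ge\bC_{d,p}-C d^{-1}\log d$.
\end{thm}

For $p=2$ we can also describe the extremizers in each fixed dimension.
They solve the Euler--Lagrange equation
\begin{equation}\label{eq:EL}
 \omega f=E^*\big(|Ef|^{q-2}Ef\big),\qquad q=d(d+1),
\end{equation}
for some $\omega>0$.

\begin{thm}\label{thm:decay}
Let $d\ge2$ and $p=2$.

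{\rm(i)} Every solution $f\in L^2(\R)$ of \eqref{eq:EL} extends
holomorphically to a strip around $\R$, and $|f(t)|\le Ce^{-\mu|t|^d}$ on
$\R$ for some $C,\mu>0$.

{\rm(ii)} Every extremizer has the form $f=e^{iP}|f|$ with a real
polynomial $P$ of degree at most $d$. For each $\beta>d$ there are $c,C>0$
with $|f(t)|\ge ce^{-C|t|^\beta}$ on $\R$.
\end{thm}

\begin{remarks}
(i) For $p=2$, Theorem \ref{thm:main} says that the norm of
$E:L^2(\R)\to L^{d(d+1)}(\R^d)$ tends to $2$. Omitting the $2\pi$ in
\eqref{eq:E} multiplies $\bC_{d,p}$ by $(2\pi)^{d/q}=1+O(1/d)$, so the
theorem does not depend on this normalization.\\[0.2em]
(ii) By Theorem \ref{thm:decay}, no Gaussian solves \eqref{eq:EL} if
$d\ge3$. Thus the result of \cite{Foschi,HZ} fails for every moment curve
other than the parabola.\\[0.2em]
(iii) We do not find the exact value of $\bC_{d,p}$ for a fixed $d\ge3$,
and we do not prove uniqueness of the extremizers up to symmetries. These
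questions remain open.\\[0.2em]
(iv) The upper bound in Theorem \ref{thm:decay} is proved with the
quasi-locality and self-consistency argument of Hundertmark and Lee
\cite{HL}, in the exponentially weighted form of \cite{EHL}. That method was
applied to planar curves in \cite{HS,BOQ}.
\end{remarks}

The number $4$ in Theorem \ref{thm:main} is the ratio of the length of an
interval to its logarithmic capacity. Recall that the capacity of a compact
set $K\subset\C$ is given by
\[
 \log\capa K=\sup_\nu\iint\log|s-t|\,d\nu(s)\,d\nu(t),
\]
where $\nu$ runs over the probability measures on $K$. For $f\in L^p(\R)$ put
\begin{equation}\label{eq:M}
 \calM_p(f)=\sup_K\ (\capa K)^{-1/p'}\int_K|f(t)|\,dt .
\end{equation}
Here and below, $K$ runs over the compact subsets of $\R$ of positive
measure. P\'olya's inequality $|K|\le4\capa K$, see Lemma \ref{lem:Polya},
and H\"older's inequality give
\begin{equation}\label{eq:M-bound}
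 \calM_p(f)\le4^{1/p'}\|f\|_p .
\end{equation}
Theorem \ref{thm:main} is a consequence of the next result, which
identifies $\calM_p$ as the high dimensional limit of the extension norms.

\begin{prop}[The limiting norm]\label{prop:limit}
Let $1<p<\infty$. There are $C$ and $d_0$, depending only on $p$, such that
\begin{equation}\label{eq:refined}
 \|E_df\|_{Np'}\le\calM_p(f)+C\,\frac{\log d}{d}\,\|f\|_p
\end{equation}
for all $d\ge d_0$ and $f\in L^p(\R)$. If $f\ge0$, then
\begin{equation}\label{eq:limit}
 \lim_{d\to\infty}\|E_df\|_{Np'}=\calM_p(f).
\end{equation}
\end{prop}

For example, a real Gaussian with $\|f\|_2=1$ has $\calM_2(f)\approx1.89$,
to be compared with the optimal value $2$.

Section \ref{sec:multi} contains the tools. The central one is Lemma
\ref{lem:capacity}, which bounds the even moments of $Ef$ by capacities.
Proposition \ref{prop:limit} and the two theorems are proved in Section
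\ref{sec:proof}.

\section{Multi-linear estimates}\label{sec:multi}

We use three standard facts about capacity, for which see
\cite[Chapter~5]{Ransford}.
\begin{itemize}
\item The arcsine law $d\nu=ds/(\pi\sqrt{s(L-s)})$ on $[0,L]$ satisfies
$\iint\log|s-s'|\,d\nu\,d\nu=\log(L/4)$.
\item If $P$ is monic of degree $k$, then $\{z\in\C:|P(z)|\le a\}$ has
capacity $a^{1/k}$.
\item The least possible value $\tau_k$ of $\max_K|P|$, for $P$ monic of
degree $k$, satisfies $\tau_k^{1/k}\to\capa K$. For $K\subset\R$ one may
take $P$ real.
\end{itemize}
The first assertion of the following lemma is due to P\'olya \cite{Polya}.
We also need to know when it is almost an equality.

\begin{lemma}[Length and capacity]\label{lem:Polya}
One has $|K|\le4\capa K$. If $|K|\ge4e^{-\eta}\capa K$ with $0<\eta<1/4$,
then $|K\triangle I|\le4\sqrt\eta\,|K|$ for some interval $I$.
\end{lemma}

\begin{proof}
Let $L=|K|$ and $T(s)=\min\{t:|K\cap(-\infty,t]|\ge s\}$ for $0<s\le L$.
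Then $T(s)\in K$ and
\[
 T(s')-T(s)=s'-s+\big|[T(s),T(s')]\setminus K\big|\qquad\text{for }s<s'.
\]
For $0<\veps<1/2$ put $I=[T(\veps L),T(L-\veps L)]$. Each of the intervals
$[0,\veps L]$ and $[L-\veps L,L]$ has arcsine measure at least
$2\sqrt\veps/\pi$. Inserting the image of the arcsine law under $T$ into the
definition of capacity, we get
\[
 \log\capa K\ge\log\frac L4
 +\frac{8\veps}{\pi^2}\log\Big(1+\frac{|I\setminus K|}{L}\Big).
\]
This proves the first claim. For the second take $\veps=\sqrt\eta$. Then
$|I\setminus K|\le(e^{\pi^2\veps/8}-1)L\le2\veps L$, while
$|K\setminus I|=2\veps L$.
\end{proof}

As usual, even moments of $Ef$ are written as integrals over the solutions
of a system of power sum equations. Fix $0\le\psi\in C_c^\infty(\R^d)$,
supported in the unit ball, with $\int\psi=1$ and $\widehat\psi\ge0$, and
let $\psi_\veps=\veps^{-d}\psi(\cdot/\veps)$. For even $r$ and $t\in\R^r$ set
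\[
 \Gamma(t)=\sum_{i=1}^r(-1)^i\gamma(t_i).
\]
By Fourier inversion, for $f_1,\dots,f_r\in L^1(\R)$,
\begin{multline}\label{eq:form}
 \int_{\R^d}\widehat\psi(\veps x)\,
 \ol{Ef_1}\,Ef_2\cdots\ol{Ef_{r-1}}\,Ef_r\,dx\\
 =\int_{\R^r}\psi_\veps(\Gamma(t))\,
 \ol{f_1(t_1)}f_2(t_2)\cdots\ol{f_{r-1}(t_{r-1})}f_r(t_r)\,dt .
\end{multline}
Since $0\le\widehat\psi\le1=\widehat\psi(0)$, Fatou's lemma gives the
familiar majorant property
\begin{equation}\label{eq:majorant}
 \|Eg\|_r\le\|Ef\|_r\qquad\text{if }|g|\le f\in L^1(\R)\text{ and $r$ is even}.
\end{equation}

\begin{lemma}[Capacity bound]\label{lem:capacity}
Let $r>2d$ be even and $g\in L^1(\R)\cap L^\infty(\R)$. Then
\begin{equation}\label{eq:capacity}
 \|Eg\|_r^r\le\binom rd^2\|g\|_1^d\,\|g\|_\infty^d\,
 \sup_K\frac{\big(\int_K|g|\big)^{r-2d}}{(\capa K)^{N-d}} .
\end{equation}
\end{lemma}

\begin{proof}
For a set $A\subset\{1,\dots,r\}$ with $d$ elements let $t_A=(t_i)_{i\in A}$
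and
\[
 V(t_A)=\prod_{i,j\in A,\ i<j}|t_i-t_j| .
\]
For two disjoint such sets $A,B$, let $D_{A,B}$ consist of the $t\in\R^r$
with distinct coordinates for which $A$ maximizes $V$ among all $d$-element
sets, and $B$ maximizes $V$ among those disjoint from $A$. There are at most
$\binom rd^2$ sets $D_{A,B}$, and they cover almost all of $\R^r$.

Let $t\in D_{A,B}$ and $k\notin A\cup B$. Replacing an element of $B$ by $k$
does not increase $V(t_B)$. Hence $t_k$ lies in the compact set
\[
 K(t_B)=\Big\{s\in\R:\prod_{i\in B\setminus\{j\}}|s-t_i|\le a_j
 \text{ for all }j\in B\Big\},
\]
where $a_j=\prod_{i\in B\setminus\{j\}}|t_j-t_i|$. For every $j$, this set
has capacity at most $a_j^{1/(d-1)}$. Since $\prod_ja_j=V(t_B)^2$ and
$d(d-1)/2=N-d$, it follows that
\begin{equation}\label{eq:V-cap}
 V(t_A)\ge V(t_B)\ge\big(\capa K(t_B)\big)^{N-d}.
\end{equation}

Now freeze all variables except $t_A$. The map $t_A\mapsto\Gamma(t)$ has
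Jacobian of modulus $d!\,V(t_A)$. Its components have degrees $1,\dots,d$,
so by B\'ezout's theorem a point has at most $d!$ preimages at which the
Jacobian is non-zero. The area formula gives
\[
 \int_{V(t_A)\ge V(t_B)}\psi_\veps(\Gamma(t))\,dt_A\le\frac1{V(t_B)} .
\]
We bound $|g(t_i)|$ by $\|g\|_\infty$ for $i\in A$, and integrate first in
$t_A$ and then in the $t_k$ with $k\notin A\cup B$. The result is
\begin{multline*}
 \int_{D_{A,B}}\psi_\veps(\Gamma(t))\prod_{i=1}^r|g(t_i)|\,dt\\
 \le\|g\|_\infty^d\int_{\R^d}\frac1{V(t_B)}
 \Big(\int_{K(t_B)}|g|\Big)^{r-2d}\prod_{j\in B}|g(t_j)|\,dt_B .
\end{multline*}
By \eqref{eq:V-cap}, this is at most $\|g\|_\infty^d\|g\|_1^d$ times the
supremum in \eqref{eq:capacity}. Sum over $A$ and $B$, and let $\veps\to0$
in \eqref{eq:form} using Fatou's lemma.
\end{proof}

\begin{remark}
The change of variables with a Vandermonde Jacobian is the starting point
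of \cite{Prestini,Christ,Drury}. The link between maximal Vandermonde
determinants and sublevel sets of polynomials goes back to Fekete, see
\cite[Section~5.5]{Ransford}. We select two maximal sets because the first
is used up in solving $\Gamma(t)=0$, which leaves the second free to confine
the remaining points. For $r$ of order $d^2$ the selection costs only a
factor $d^{O(d)}$, whose $r$-th root tends to one.
\end{remark}

\begin{cor}[Restricted estimate]\label{cor:restricted}
Let $r\ge N+d$ be even and $|g|\le h\chi_S$ with $|S|<\infty$. Then
\[
 \|Eg\|_r^r\le\binom rd^24^{N-d}\,h^r|S|^{r-N}.
\]
\end{cor}

\begin{proof}
By Lemma \ref{lem:Polya}, $\int_K|g|\le h\min(4\capa K,|S|)$. In
\eqref{eq:capacity} use the first bound for $N-d$ factors and the second for
the other $r-N-d$.
\end{proof}

The matching lower bound comes from the region where the phase in
\eqref{eq:E} is almost constant.

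\begin{lemma}[Lower bound]\label{lem:lower}
Let $0\le g\in L^1(\R)$ vanish outside $K$. For $k=1,\dots,d$ let $P_k$ be a
real monic polynomial of degree $k$, and $\tau_k=\max_K|P_k|$. Then, for
all $r>0$,
\[
 \|Eg\|_r^r\ge\big(\cos(1/d)\,\|g\|_1\big)^r\prod_{k=1}^d\frac1{\pi d^2\tau_k}.
\]
In particular,
\begin{equation}\label{eq:lower-interval}
 \|E\chi_{[0,1]}\|_r^r\ge\cos^r(1/d)\,(2\pi d^2)^{-d}\,4^N .
\end{equation}
\end{lemma}

\begin{proof}
Write $x\cdot\gamma(t)=\sum_kc_k(P_k(t)-P_k(0))$. The linear map
$c\mapsto x$ has determinant one. If $|c_k|\le(2\pi d^2\tau_k)^{-1}$ for all
$k$, then $2\pi x\cdot\gamma(t)$ stays within $1/d$ of a constant on $K$, so
$|Eg(x)|\ge\cos(1/d)\|g\|_1$. Integrate over this box. For $K=[0,1]$, the
Chebyshev polynomials give $\tau_k=2\cdot4^{-k}$.
\end{proof}

\begin{remark}
Corollary \ref{cor:restricted} and \eqref{eq:lower-interval} determine the
exponential order of the singular integral in Tarry's problem. For even $r$
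with $N+d\le r\le d^3$,
\[
 \int_{\R^d}\Big|\int_0^1e^{2\pi i(x_1t+\dots+x_dt^d)}\,dt\Big|^r dx
 =2^{d^2+O(d\log d)} .
\]
\end{remark}

In the rest of this section $d$ is fixed and $p=2$, so that $q=2N\ge6$ is
even. By \eqref{eq:Drury}, the functional
\[
 \calQ(f_1,\dots,f_q)=\int_{\R^d}\ol{Ef_1}\,Ef_2\cdots\ol{Ef_{q-1}}\,Ef_q\,dx
\]
is bounded on $L^2(\R)^q$. For $f_i\in L^1\cap L^2$ it is the limit of
\eqref{eq:form} as $\veps\to0$. Thus, on non-negative functions, $\calQ$ is
non-negative and increasing in each argument.

\begin{lemma}[Weighted quasi-locality]\label{lem:weight}
Let $F(t)=\min(\mu|t|^d,L)$ with $\mu,L\ge0$. For $f_1,\dots,f_q\in L^2(\R)$,
\[
 |\calQ(e^Ff_1,f_2,\dots,f_q)|\le\calQ(|f_1|,e^F|f_2|,\dots,e^F|f_q|).
\]
\end{lemma}

\begin{proof}
If $\psi_\veps(\Gamma(t))\ne0$, the last component of $\Gamma$ shows that
$|t_1|^d\le\veps+\sum_{i\ge2}|t_i|^d$. Hence
$F(t_1)\le\mu\veps+\sum_{i\ge2}F(t_i)$. For $f_i\in L^1\cap L^2$ the claim
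now follows from \eqref{eq:form}. It extends by density because $F$ is
bounded.
\end{proof}

\begin{lemma}[Bilinear smallness]\label{lem:compact}
For $W\in L^q(\R^d)$ the operator $g\mapsto W\,Eg$ is compact from $L^2(\R)$
to $L^{q/2}(\R^d)$. Its norm on the functions supported in $\{|t|\ge S\}$
tends to zero as $S\to\infty$.
\end{lemma}

\begin{proof}
The operator has norm at most $\bC_{d,2}\|W\|_q$, so we may assume that $W$
is bounded and supported in a cube $\Omega$. If $g$ is supported in
$[S,\infty)$ or in $(-\infty,-S]$, the substitution $s=t^2$ and Plancherel's
theorem give
\[
 \int_\R|Eg(x)|^2\,dx_2=\int_\R\frac{|g(t)|^2}{2|t|}\,dt\le\frac{\|g\|_2^2}{2S}.
\]
So $\|Eg\|_{L^2(\Omega)}\le C_\Omega S^{-1/2}\|g\|_2$. H\"older's inequality
between this and \eqref{eq:Drury} proves the second claim. On functions
supported in $[-S,S]$ the operator is compact by the Arzel\`a--Ascoli
theorem, and the first claim follows.
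\end{proof}

\section{Proof of the main results}\label{sec:proof}

In the next two proofs $C$ denotes constants that depend only on $p$, and
$d$ is large in terms of $p$. Let $r_0$ be the even number in
$\{N+d,N+d+1\}$.

The norms $\|g\|_1$ and $\|g\|_\infty$ enter Lemma \ref{lem:capacity} only
to the power $d$. So little is lost on a function whose non-zero values
vary by a power of $d$. We reduce to such functions by the truncation
argument from the Marcinkiewicz interpolation theorem.

\begin{proof}[Proof of Proposition \ref{prop:limit}]
By density and \eqref{eq:M-bound}, it suffices to prove \eqref{eq:refined}
for $f\in L^1\cap L^p$ with $\|f\|_p=1$. Put $m=\max(\calM_p(f),1/d)$. We
will show that
\begin{equation}\label{eq:goal}
 \|Ef\|_q^q\le d^{Cd}m^q .
\end{equation}
Since $q\ge d^2/2$ and $m\le4$, this implies \eqref{eq:refined}.

Let $R=d^{a}$, where $a=a(p)$ is so large that
\begin{equation}\label{eq:R}
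 R^{1-p}\le d^{-1},\qquad 128\,d\,R^{-1/2}\le d^{-p'} .
\end{equation}
Given $\lambda>0$, define $h$ by $h^{1-p}=\lambda$, that is,
$h=\lambda^{1-p'}$. Split $f=f_1+f_2+f_3$ into its restrictions to
\[
 \{|f|>Rh\},\qquad\{h/R<|f|\le Rh\},\qquad\{|f|\le h/R\}.
\]
The large values are harmless, because
\begin{equation}\label{eq:f1}
 \|Ef_1\|_\infty\le\|f_1\|_1\le(Rh)^{1-p}\le\lambda/d .
\end{equation}

For the middle part let $w(\lambda)=\|f_2\|_p^p\le1$. Then
$\|f_2\|_1\le R^{p-1}\lambda w(\lambda)$ and $\|f_2\|_\infty\le Rh$. Choose
the even integer $r$ for which
\[
 \theta:=r-2d-(N-d)p'\in[0,2).
\]
By the definition of $m$,
\[
 \Big(\int_K|f_2|\Big)^{r-2d}\le\big(m^{p'}\capa K\big)^{N-d}\,\|f_2\|_1^\theta .
\]
Note that $\lambda^{d+\theta}h^d=\lambda^{r-q}$, that
$m^{(N-d)p'}\le d^{dp'}m^q$, and that $r\le Cd^2$. Lemma \ref{lem:capacity}
therefore gives $\|Ef_2\|_r^r\le d^{Cd}m^q\lambda^{r-q}w(\lambda)$. As
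$(1-2/d)^{-r}\le e^{Cd}$, Chebyshev's inequality yields
\begin{equation}\label{eq:f2}
 \lambda^q\,\big|\{|Ef_2|>(1-2/d)\lambda\}\big|\le d^{Cd}m^q\,w(\lambda).
\end{equation}

For the small values let $b_j=2^{-j}/R$ for $j\ge0$. Write $f_3=\sum_jg_j$,
where $g_j$ is the restriction of $f$ to $S_j=\{b_jh/2<|f|\le b_jh\}$. With
$w_j(\lambda)=\|g_j\|_p^p\le1$ we have $|S_j|\le2^p(b_jh)^{-p}w_j(\lambda)$.
Apply Corollary \ref{cor:restricted} with the exponent $r_0$. Here
$\binom{r_0}{d}\le2^{r_0}$ and $h^{r_0-p(r_0-N)}=\lambda^{r_0-q}$, and
$p(r_0-N)\le r_0/2$ for large $d$. We obtain
\[
 \|Eg_j\|_{r_0}\le32\,b_j^{1/2}\lambda^{1-q/r_0}w_j(\lambda)^{1/r_0}.
\]
The numbers $c_j=(1-2^{-1/2})2^{-j/2}$ add up to one, and
$b_j^{1/2}\le4R^{-1/2}c_j$. By the triangle inequality and Jensen's
inequality,
\[
 \|Ef_3\|_{r_0}^{r_0}\le(128R^{-1/2})^{r_0}\lambda^{r_0-q}\sum_jc_jw_j(\lambda).
\]
Using \eqref{eq:R} and $d^{-p'r_0}\le d^{-q}\le m^q$, we conclude that
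\begin{equation}\label{eq:f3}
 \lambda^q\,\big|\{|Ef_3|>\lambda/d\}\big|\le m^q\sum_jc_jw_j(\lambda).
\end{equation}

By \eqref{eq:f1}, the set $\{|Ef|>\lambda\}$ is covered by the two sets in
\eqref{eq:f2} and \eqref{eq:f3}. Fubini's theorem shows that
\[
 \int_0^\infty w(\lambda)\frac{d\lambda}\lambda=2(p-1)\log R,\qquad
 \int_0^\infty w_j(\lambda)\frac{d\lambda}\lambda=(p-1)\log2 .
\]
Inserting these bounds into
$\|Ef\|_q^q=q\int_0^\infty\lambda^q|\{|Ef|>\lambda\}|\,d\lambda/\lambda$
proves \eqref{eq:goal}.

It remains to prove the lower bound in \eqref{eq:limit}. By
\eqref{eq:refined} the norms $\bC_{d,p}$ are bounded for $d\ge d_0$, so we
may assume $0\le f\in L^1\cap L^p$ and $f\ne0$. Fix $K$ and let $r$ be the
even integer in $[q,q+2)$. By \eqref{eq:majorant},
\[
 \|E(f\chi_K)\|_r^r\le\|Ef\|_r^r\le\|f\|_1^{r-q}\,\|Ef\|_q^q .
\]
Apply Lemma \ref{lem:lower} to the left hand side, with polynomials for
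which $\tau_k^{1/k}\to\capa K$. Then
$\sum_{k\le d}\log\tau_k=N\log\capa K+o(N)$. Taking $q$-th roots gives
\[
 \liminf_{d\to\infty}\|Ef\|_q\ge(\capa K)^{-1/p'}\int_Kf ,
\]
and we take the supremum over $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finitely many dimensions can be absorbed into the constant $C$, so let $d$
be large. The upper bound in (i) follows from \eqref{eq:refined} and
\eqref{eq:M-bound}. The lower bound is \eqref{eq:lower-interval} with $r=q$.
Together with the symmetries, these two bounds also give the converse
statement in (ii).

Now let $f$ be as in (ii) and $\eta=\delta+d^{-1}\log d$. We may assume that
$\eta$ is small, since otherwise there is nothing to prove. By (i) and
\eqref{eq:refined} there is a set $K$ with
\[
 (1-C\eta)(4\capa K)^{1/p'}\le\int_K|f|\le|K|^{1/p'}\le(4\capa K)^{1/p'} .
\]
Lemma \ref{lem:Polya} provides an interval $I$ with
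$|K\triangle I|\le C\sqrt\eta\,|K|$. Pairing with $|K|^{-1/p'}\chi_K$ shows
that the midpoint of the unit vectors $|f|$ and $|K|^{-1/p}\chi_K$ has
$L^p$ norm at least $1-C\eta$. By Clarkson's inequalities their distance is
at most $C\eta^{1/\bar p}$, where $\bar p=\max(p,p')$. After an affine
substitution $I=[0,1]$, and then
\[
 \big\||f|-\chi_{[0,1]}\big\|_p\le C\veps,\qquad\veps:=\eta^{1/(2\bar p)} .
\]

To find the phase, put $g=\chi_{[0,1]}\sgn f$, with $\sgn z=z/|z|$ and
$\sgn0=1$. Then $\|f-g\|_p\le C\veps$, so
$\|Eg\|_q\ge4^{1/p'}(1-C\veps)$. Corollary \ref{cor:restricted} gives
\[
 4^N(1-C\veps)^q\le\|Eg\|_\infty^{q-r_0}\|Eg\|_{r_0}^{r_0}
 \le d^{Cd}\,4^N\,\|Eg\|_\infty^{q-r_0}.
\]
Since $q-r_0\ge q/(2p)$ for large $d$, we get $\|Eg\|_\infty\ge1-C\veps$.
In other words,
\[
 \operatorname{Re}\int_0^1g(t)e^{-iP(t)}\,dt\ge1-C\veps
\]
for some real polynomial $P$ of degree at most $d$. As $|g|=1$ on $[0,1]$,
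this means $\|g-e^{iP}\chi_{[0,1]}\|_2^2\le C\veps$. The difference is
bounded by $2$ and supported in $[0,1]$, so its $L^p$ norm is at most
$C\veps^{1/\bar p}$. This proves (ii) with $\kappa=1/(2\bar p^2)$.
\end{proof}

We turn to Theorem \ref{thm:decay}. From now on $d$ is fixed, $p=2$, and
constants may depend on $d$ and on the solution. Equation \eqref{eq:EL}
means that
\begin{equation}\label{eq:weak}
 \omega\int_\R\ol g\,f\,dt=\calQ(g,f,\dots,f)\qquad\text{for all }g\in L^2(\R).
\end{equation}
Analyticity follows from translation invariance by Angenent's parameter
trick \cite{Angenent}.

\begin{lemma}[Analyticity]\label{lem:analytic}
If $f\in L^2(\R)$ solves \eqref{eq:EL}, then $\|f^{(k)}\|_2\le C^{k+1}k!$
for all $k\ge0$. In particular, $f$ is holomorphic in a strip.
\end{lemma}

\begin{proof}
Regard $L^2(\R)$ as a real Hilbert space. The map
$\calT(g)=\omega^{-1}E^*(|Eg|^{q-2}Eg)$ is a continuous polynomial on it. It
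commutes with translations, being a multiple of the gradient of
$\|Eg\|_q^q$. With $u=Ef$,
\[
 \omega\calT'(f)g=E^*\Big(\tfrac q2|u|^{q-2}Eg
 +\big(\tfrac q2-1\big)|u|^{q-4}u^2\,\ol{Eg}\Big).
\]
This operator factors through $g\mapsto|u|Eg\in L^{q/2}$, so it is compact
by Lemma \ref{lem:compact}. Hence $\|(1-\Pi)\calT'(f)\|\le1/2$, where $\Pi$
is the orthogonal projection onto the complex span of sufficiently many
Hermite functions. By the analytic inverse function theorem,
$\Xi(g)=g-(1-\Pi)\calT(g)$ is a real analytic diffeomorphism near $f$.

The translates $f_s=f(\cdot+s)$ are fixed points of $\calT$, so
$\Xi(f_s)=\Pi f_s$. The right hand side is real analytic in $s$, since the
translation can be moved onto the Hermite functions. For small $s$ the
function $f_s$ is close to $f$, and thus $s\mapsto f_s=\Xi^{-1}(\Pi f_s)$ is
real analytic with values in $L^2(\R)$. Its Taylor coefficients at zero are
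$f^{(k)}/k!$.
\end{proof}

The next argument follows the scheme of \cite{HL,EHL}.

\begin{lemma}[Decay]\label{lem:decay}
If $f\in L^2(\R)$ solves \eqref{eq:EL}, then $e^{\mu|t|^d}f\in L^2(\R)$ for
some $\mu>0$.
\end{lemma}

\begin{proof}
Changing $\omega$, we may assume $\|f\|_2=1$. Let
$\alpha(s)=\|f\chi_{\{|t|>s\}}\|_2$. For $0<s<S$ and $L\ge0$ put
\[
 F(t)=\min\big((|t|/S)^d,L\big),\qquad h=e^F|f|,\qquad
 H(L)=\|h\chi_{\{|t|>S\}}\|_2 .
\]
Let $g\ge0$ be a unit vector supported in $\{|t|\ge S\}$ with
$\int gh=H(L)$. Test \eqref{eq:weak} with $e^Fg\sgn f$ and use Lemma
\ref{lem:weight} to get
\[
 \omega H(L)\le\calQ(g,h,\dots,h).
\]
We have $h\le h_0+h_1$, where $h_0=e|f|\chi_{[-s,s]}$ and
$h_1=h\chi_{\{|t|>s\}}$. Here $\|h_0\|_2\le e$ and
$\|h_1\|_2\le e\alpha(s)+H(L)$. Expand $\calQ(g,h_0+h_1,\dots,h_0+h_1)$. One
term does not contain $h_0$. All others contain a product of $Eg$ and
$Eh_0$, to which Lemma \ref{lem:compact} applies with $W=Eh_0$. This gives
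the self-consistency bound
\begin{equation}\label{eq:self}
 H(L)\le C_1\big(\alpha(s)+H(L)\big)^{q-1}+\delta_s(S)\big(1+H(L)\big)^{q-2},
\end{equation}
where $C_1$ does not depend on $s,S,L$, and $\delta_s(S)$ does not depend on
$L$ and tends to zero as $S\to\infty$ for fixed $s$.

Choose $b\in(0,1)$ with $C_1(2b)^{q-1}\le b/3$, then $s$ with $\alpha(s)<b$,
and then $S$ with $2^{q-2}\delta_s(S)\le b/3$. By \eqref{eq:self}, $H$ never
takes the value $b$. It is continuous and $H(0)=\alpha(S)<b$, so $H(L)<b$
for all $L$. Monotone convergence proves the claim with $\mu=S^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Part (i) follows from Lemmas \ref{lem:analytic} and \ref{lem:decay}, since
$|f(t)|^2\le2\|f'\|_2\,\alpha(|t|)$.

For part (ii) we need a supply of zeros of $\Gamma$ on $\R^q$. Suppose two
monic polynomials of degree $d+1$ have only real roots and differ by a
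constant. By Newton's identities their roots have the same power sums up to
order $d$. Put the roots of the first polynomial into odd coordinates, those
of the second into even coordinates, and zero into all others. This is
possible as $q\ge2(d+1)$, and it gives a point $a\in\R^q$ with
$\Gamma(a)=0$. We also use that if a smooth map is a submersion at a point,
then the image of Lebesgue measure on any neighborhood of that point
dominates a positive multiple of Lebesgue measure near the image point.

Let $f$ be an extremizer. By Lemma \ref{lem:weight} with $F=0$, so is
$v=|f|$. Both are real analytic and integrable by part (i). After a
translation, $v(0)>0$.

\smallskip\noindent\emph{The lower bound.}
Fix $\beta>d$. For small $\rho>0$ consider the polynomials
\[
 P_\rho(t)=(t-1)\prod_{j=1}^d(t-j\rho)\qquad\text{and}\qquad P_\rho(t)+c_0\rho^d .
\]
Here $c_0>0$ is fixed and so small that $c_0-\prod_j(y-j)$ has $d$ simple
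real roots. This last polynomial is the limit of
$\rho^{-d}P_\rho(\rho y)+c_0$ as $\rho\to0$. Hence $P_\rho+c_0\rho^d$ has
$d$ real roots of size $O(\rho)$. Comparing the sums of the roots, the
remaining one is $1+O(\rho)$, and the equation then shows that it equals
$1-c_0\rho^d(1+O(\rho))$. We obtain a zero $a$ of $\Gamma$ with $a_1=1$ and
\[
 \sum_{i=2}^q|a_i|^\beta=1-\beta c_0\rho^d(1+O(\rho))+O(\rho^\beta)<1
\]
if $\rho$ is small. Fix such a $\rho$, and choose $b_i>|a_i|$ with
$\Theta:=\sum_{i\ge2}b_i^\beta<1$.

The map $\Gamma_1(t')=\sum_{i\ge2}(-1)^i\gamma(t_i)$, where
$t'=(t_2,\dots,t_q)$, sends $a'$ to $\gamma(1)$. It is a submersion there,
because $a'$ has $d$ distinct coordinates. Let $U=\prod_{i\ge2}(-b_i,b_i)$.
By scaling, for every $t\ne0$ the image under $\Gamma_1$ of Lebesgue measure
on $tU$ is at least $c|t|^{q-1-N}dy$ near $\gamma(t)$, with $c>0$
independent of $t$. Put $v_*(s)=\min_{|t|\le s}v(t)$. Then
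\[
 \liminf_{\veps\to0}\int\psi_\veps\big(\Gamma_1(t')-\gamma(t)\big)
 \prod_{i\ge2}v(t_i)\,dt'\ge c|t|^{N-1}\prod_{i\ge2}v_*(b_i|t|).
\]
Test the equation \eqref{eq:weak} for $v$ with non-negative functions in
$C_c(\R)$. By \eqref{eq:form}, Fatou's lemma, and continuity,
\begin{equation}\label{eq:spread}
 v(t)\ge c'|t|^{N-1}\prod_{i\ge2}v_*(b_i|t|)\qquad\text{for all }t\in\R .
\end{equation}

Choose $s_0>0$ with $v_*(s_0)>0$, and let
$\ell=\max(0,-\log v_*)$, with values in $[0,\infty]$. By \eqref{eq:spread},
\[
 \ell(s)\le C_2+\sum_{i\ge2}\ell(b_is)\qquad\text{for }s\ge s_0 .
\]
Take $A$ so large that $C_2\le A(1-\Theta)s_0^\beta$ and that
$\ell(s)\le As^\beta$ on $[s_0\min b_i,s_0]$. If the latter bound holds up
to some $s_1\ge s_0$, the last display extends it up to $s_1/\max b_i$.
Since $\max b_i<1$, it holds for all $s\ge s_0$. This is the claimed lower
bound. In particular, $f$ has no real zeros.

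\smallskip\noindent\emph{The phase.}
We can now write $f=e^{i\phi}v$ with $\phi$ real and smooth. From
$\|Ef\|_q=\|Ev\|_q$ and \eqref{eq:form},
\[
 \lim_{\veps\to0}\int_{\R^q}\psi_\veps(\Gamma(t))
 \Big(1-\cos\sum_{i=1}^q(-1)^i\phi(t_i)\Big)\prod_{i=1}^qv(t_i)\,dt=0 .
\]
As $v>0$, it follows that $\sum_i(-1)^i\phi(a_i)\in2\pi\Z$ at every zero $a$
of $\Gamma$ at which $\Gamma$ is a submersion.

Let $y_0,\dots,y_d$ be distinct real numbers and $G(t)=\prod_j(t-y_j)$. For
small real $z$ the polynomial $G-z$ has simple real roots $y_j(z)$, with
$y_j(0)=y_j$ and $y_j'(0)=1/G'(y_j)$. The pair $G$, $G-z$ gives a zero of
$\Gamma$ of the required kind. By continuity, $\sum_j\phi(y_j(z))$ is
constant for small $z$. Differentiating at $z=0$,
\[
 \sum_{j=0}^d\frac{\phi'(y_j)}{G'(y_j)}=0 .
\]
Thus all divided differences of $\phi'$ of order $d$ vanish. So $\phi'$ is a
polynomial of degree at most $d-1$, which completes the proof.
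\end{proof}

\begin{thebibliography}{99}

\bibitem{Angenent} S.~B.~Angenent, \emph{Nonlinear analytic semiflows},
Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{ACK} G.~I.~Arkhipov, V.~N.~Chubarikov, and A.~A.~Karatsuba,
\emph{Trigonometric sums in number theory and analysis}, de Gruyter,
Berlin, 2004.

\bibitem{BS} C.~Biswas and B.~Stovall, \emph{Existence of extremizers for
Fourier restriction to the moment curve}, Trans. Amer. Math. Soc.
\textbf{376} (2023).

\bibitem{BOQ} G.~Brocchi, D.~Oliveira e Silva, and R.~Quilodr\'an,
\emph{Sharp Strichartz inequalities for fractional and higher order
Schr\"odinger equations}, arXiv:1804.11291.

\bibitem{COS} E.~Carneiro, L.~Oliveira, and M.~Sousa, \emph{Gaussians never
extremize Strichartz inequalities for hyperbolic paraboloids},
arXiv:1911.11796.

\bibitem{Christ} M.~Christ, \emph{On the restriction of the Fourier transform
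to curves: endpoint results and the degenerate case}, Trans. Amer. Math.
Soc. \textbf{287} (1985), 223--238.

\bibitem{CQ} M.~Christ and R.~Quilodr\'an, \emph{Gaussians rarely extremize
adjoint Fourier restriction inequalities for paraboloids}, Proc. Amer.
Math. Soc. \textbf{142} (2014), 887--896.

\bibitem{Drury} S.~W.~Drury, \emph{Restrictions of Fourier transforms to
curves}, Ann. Inst. Fourier (Grenoble) \textbf{35} (1985), 117--123.

\bibitem{EHL} M.~B.~Erdo\u{g}an, D.~Hundertmark, and Y.-R.~Lee,
\emph{Exponential decay of dispersion managed solitons for vanishing average
dispersion}, Math. Res. Lett. \textbf{18} (2011), 11--24.

\bibitem{Foschi} D.~Foschi, \emph{Maximizers for the Strichartz inequality},
J. Eur. Math. Soc. \textbf{9} (2007), 739--774.

\bibitem{GNO} F.~Gon\c{c}alves, G.~Negro, and D.~Oliveira e Silva,
\emph{Gaussians do not always maximize mixed-norm Strichartz inequalities
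for the Schr\"odinger equation}, arXiv:2609.11644.

\bibitem{HL} D.~Hundertmark and Y.-R.~Lee, \emph{Decay estimates and
smoothness for solutions of the dispersion managed non-linear Schr\"odinger
equation}, Comm. Math. Phys. \textbf{286} (2009), 851--873.

\bibitem{HS} D.~Hundertmark and S.~Shao, \emph{Analyticity of extremisers to
the Airy Strichartz inequality}, arXiv:1101.0012.

\bibitem{HZ} D.~Hundertmark and V.~Zharnitsky, \emph{On sharp Strichartz
inequalities in low dimensions}, Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem{Kunze} M.~Kunze, \emph{On the existence of a maximizer for the
Strichartz inequality}, Comm. Math. Phys. \textbf{243} (2003), 137--162.

\bibitem{Polya} G.~P\'olya, \emph{Beitrag zur Verallgemeinerung des
Verzerrungssatzes auf mehrfach zusammenh\"angende Gebiete}, Sitzungsber.
Preuss. Akad. Wiss. Berlin (1928).

\bibitem{Prestini} E.~Prestini, \emph{Restriction theorems for the Fourier
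transform to some manifolds in $\R^n$}, Proc. Sympos. Pure Math.
\textbf{35}, Part 1 (1979), 101--109.

\bibitem{Ransford} T.~Ransford, \emph{Potential theory in the complex plane},
Cambridge University Press, Cambridge, 1995.

\bibitem{Stovall} B.~Stovall, \emph{Extremizability of Fourier restriction to
the paraboloid}, Adv. Math. \textbf{360} (2020), 106898.

\bibitem{Zygmund} A.~Zygmund, \emph{On Fourier coefficients and transforms of
functions of two variables}, Studia Math. \textbf{50} (1974), 189--201.

\end{thebibliography}

\end{document}
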